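\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\reals{\mathbf{R}}
\def\complexes{\mathbf{C}}
\def\E{\mathbb{E}\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-Gaussian multiplicative chaos via a contraction principle]{On non-Gaussian multiplicative chaos via a contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Junnila's theorem that the multiplicative chaos of a non-Gaussian log-correlated field converges in $L^p$, and is analytic in the inverse temperature, in a complex neighbourhood of the whole subcritical interval. An elementary contraction principle dominates the complex chaos by a positive one, and H\"older's inequality bounds the positive one. The argument uses no thick points, barrier events or chaining. It also shows that the regularity hypothesis on the increments in the original theorem is unnecessary.
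\end{abstract}

\maketitle

\section{Introduction}

\noindent Multiplicative chaos goes back to Kahane \cite{kahane}, who built random measures by exponentiating sums of independent Gaussian fields. When the covariance of the sum has a logarithmic singularity in dimension $d$, the resulting measure is non-trivial precisely when the inverse temperature $\beta>0$ is \emph{subcritical}, meaning that $\beta<\sqrt{2d}$. Berestycki \cite{berestycki} gave an elementary proof of non-triviality, in which one discards the points where the field is too large and computes a second moment. For complex $\beta$ the Gaussian chaos has been constructed in \cite{jsw,lacoin,jego}, by means of Gaussian decompositions and truncated moment estimates.

Outside the Gaussian setting there are constructions for infinitely divisible fields \cite{bacry}, and couplings with Gaussian chaos for random Euler products \cite{sw,hkk} and random Fourier series \cite{kk}. The general result that concerns us is due to Junnila \cite{junnila}. Its setting is a sequence $X_1,X_2,\dots$ of independent, centered, continuous, real random fields on $I=[0,1]^d$, and its subject is the martingale
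\begin{equation}\label{eq:mu}
  \mu_n(f;\beta)=\int_I f(x)\prod_{k=1}^n\frac{e^{\beta X_k(x)}}{\E e^{\beta X_k(x)}}\,dx,
  \qquad f\in C(I,\complexes).
\end{equation}
The model case has $d=1$ and
\begin{equation}\label{eq:fourier}
  X_k(x)=\frac{A_k\cos(2\pi kx)+B_k\sin(2\pi kx)}{\sqrt k},
\end{equation}
with $A_1,B_1,A_2,B_2,\dots$ i.i.d.\ of mean $0$ and variance $1$.

\begin{theorem}[Junnila]\label{thm:fourier}
Let $X_k$ be given by \eqref{eq:fourier}, and suppose that $\E e^{\lambda A_1}<\infty$ for every real $\lambda$. Then $(0,\sqrt{2d})$ has an open neighbourhood $U\subset\complexes$, on which the denominators in \eqref{eq:mu} do not vanish, with the following properties.
\begin{enumerate}
\item[(i)] For each compact $K\subset U$ there is $p>1$ such that $\mu_n(f;\beta)$ converges in $L^p(\Omega)$ whenever $\beta\in K$ and $f\in C(I,\complexes)$.
\item[(ii)] For each $f\in C(I,\complexes)$, almost surely, $\mu_n(f;\cdot)$ converges locally uniformly on $U$ to an analytic function.
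\end{enumerate}
\end{theorem}

To formulate the general theorem, write
\[
  \Gamma_n(x,y)=\sum_{k=1}^n\E X_k(x)X_k(y),\qquad v_n=\Gamma_n(0,0),
\]
with $\Gamma_0=0$, and let $\|\cdot\|_q$ denote the norm of $L^q(\Omega)$.

\begin{definition}[\cite{junnila}]
The sequence $(X_k)$ has a \emph{locally log-correlated structure} if $\sup_{x\in I}\E X_k(x)^2\to0$, $v_n\to\infty$, and there are $\delta,C>0$ such that
\begin{equation}\label{eq:log}
  \Big|\Gamma_n(x,y)-\min\Big(\log\frac1{|x-y|},\,v_n\Big)\Big|\le C
  \qquad(n\ge1,\ |x-y|\le\delta).
\end{equation}
On the diagonal the minimum is read as $v_n$.
\end{definition}

We impose two moment conditions:
\begin{align}
  &\sup_{x\in I}\sum_{k=1}^\infty\|X_k(x)\|_{3+\varepsilon}^3<\infty
    &&\text{for some }\varepsilon>0,\label{eq:third}\\
  &\sup_{k\ge1}\sup_{x\in I}\E e^{\lambda X_k(x)}<\infty
    &&\text{for every }\lambda\in\reals.\label{eq:exp}
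\end{align}

\begin{theorem}\label{thm:main}
Let $(X_k)$ be independent, centered, continuous random fields on $I$ that have a locally log-correlated structure and satisfy \eqref{eq:third} and \eqref{eq:exp}. Then the conclusions of Theorem~\ref{thm:fourier} hold. Moreover, for real $\beta\in(0,\sqrt{2d})$ the convergence takes place in $L^p(\Omega)$ for every $p\in(1,2]$ with $p\beta^2<2d$.
\end{theorem}

The main theorem of \cite{junnila} is this statement, without its last sentence, under the additional hypothesis that for all large $r$
\begin{equation}\label{eq:regularity}
  \E\Big|\sum_{k=1}^n\big(X_k(x)-X_k(y)\big)\Big|^r\le C_r e^{rv_n}|x-y|^r
  \qquad(n\ge1,\ x,y\in I).
\end{equation}
The proof there sorts the points of $I$ by the last scale at which the field is exceptionally large. It then combines a conditional second moment estimate under a barrier with a chaining bound for the supremum of the field. Complex $\beta$ is the delicate case: the integrand oscillates, and the fine scales at distant points need not be independent.

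Our proof, given in Section 2, deals with the oscillation first. Take a real $\gamma$ slightly larger than $|\beta|$ and write the $k$th factor in \eqref{eq:mu} as $1+(\beta/\gamma)u_k$. When $\beta$ is nearly real, replacing $\beta/\gamma$ by $1$ can only increase the $L^p$ norm of the integral (Lemma~\ref{lem:contraction}). Now $u_k=\gamma X_k$ to first order, so the new factors $1+u_k$ are so nearly positive that passing to their absolute values costs only a constant (Lemma~\ref{lem:moments}). What remains is a positive chaos, for which H\"older's inequality suffices (Proposition~\ref{prop:positive}).

Several of the ingredients are classical. Lemma~\ref{lem:contraction} says that the noise operator with a complex parameter contracts $L^p$. It is an elementary instance of Stein's analyticity theorem for symmetric Markov semigroups \cite{stein}, proved one coordinate at a time as in the work of Bonami, Beckner and Weissler on hypercontractivity \cite{bonami,beckner,weissler}. The Gaussian prototype of our reduction is the fact that the Ornstein--Uhlenbeck semigroup multiplies the parameter of a normalized exponential by $e^{-t}$. Lemma~\ref{lem:moments} is a Taylor expansion of the kind used for Laplace transforms in \cite{junnila}. Proposition~\ref{prop:positive} starts from size-biasing, as in \cite{kp}, and from the decomposition into annuli that is customary for Gaussian chaos \cite{bp}. Deducing (ii) from Cauchy's formula is an idea of Biggins \cite{biggins}. I have not found in the literature the reduction to a positive chaos on which the proof rests. None of the cited results is needed in what follows.

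Section 3 derives Theorem~\ref{thm:fourier} and treats a family of examples in which \eqref{eq:regularity} may fail.

\section{Proof of Theorem~\ref{thm:main}}

\noindent We begin with the contraction principle, which does not involve the fields $X_k$.

\begin{lemma}\label{lem:contraction}
For each $p\in(1,2]$ there is a neighbourhood $\Lambda_p\subset\complexes$ of $[0,1)$, contained in the closed unit disc, with the following property. Let $u_1,\dots,u_n$ be independent, centered, continuous, complex random fields on $I$ with $\sup_{x}\|u_k(x)\|_p<\infty$. Then for all $z\in\Lambda_p$ and $f\in C(I,\complexes)$,
\[
  \Big\|\int_I f\prod_{k=1}^n(1+zu_k)\,dx\Big\|_p
  \le\Big\|\int_I f\prod_{k=1}^n(1+u_k)\,dx\Big\|_p .
\]
\end{lemma}

\begin{proof}
We first find $\Lambda_p$ such that
\begin{equation}\label{eq:one}
  \|a+zY\|_p\le\|a+Y\|_p
\end{equation}
for all $z\in\Lambda_p$, all $a\in\complexes$ and all centered complex $Y\in L^p$. The case $a=0$ needs only $|z|\le1$, so by scaling we may take $a=1$. Put
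\[
  \phi(w)=|1+w|^p-1-p\Re w,\qquad w\in\complexes.
\]
By strict convexity $\phi(w)>0$ for $w\ne0$. Near the origin
\[
  \phi(w)=\tfrac p2\big((p-1)(\Re w)^2+(\Im w)^2\big)+O(|w|^3),
\]
and $\phi(w)/|w|^p\to1$ at infinity. Hence $\phi(w)/\min(|w|^2,|w|^p)$ lies between $1/A$ and $A$ for some $A=A(p)\ge1$. For $|z|\le c:=A^{-2/p}$ it follows that
\[
  \phi(zw)\le A^2|z|^p\phi(w)\le\phi(w).
\]
Since $\E|1+zY|^p=1+\E\phi(zY)$, this proves \eqref{eq:one} for $|z|\le c$. The left side of \eqref{eq:one} is convex in $z$, and equality holds at $z=1$. We may therefore let $\Lambda_p$ be the convex hull of $\{|z|\le c\}\cup\{1\}$, which contains the disc of radius $(1-t)c$ about each $t\in[0,1)$.

Now change the factors $1+u_k$ into $1+zu_k$ one at a time. At the $k$th step, condition on $(u_i)_{i\ne k}$, and let $g$ be the product of $f$ with the other $n-1$ factors. The integral changes from $a+Y$ to $a+zY$, where $a=\int_I g$ is constant and $Y=\int_I gu_k$ is centered. By \eqref{eq:one} its $p$th absolute moment does not increase.
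\end{proof}

Fix $\beta_0\in(0,\sqrt{2d})$ and $p\in(1,2]$ with $p\beta_0^2<2d$, and choose $\gamma>\beta_0$ with
\begin{equation}\label{eq:gamma}
  p\gamma^2<2d.
\end{equation}
Implied constants in $\lesssim$ and $O(\cdot)$ may depend on these parameters, on $d$ and on the laws of the fields. They never depend on the indices, on points of $I$, on $f$ or on $\beta$. Put $\eta_k(x)=\|X_k(x)\|_{3+\varepsilon}$. By \eqref{eq:third}, and by H\"older's inequality with \eqref{eq:exp},
\begin{equation}\label{eq:eta}
  \sum_{k=1}^\infty\eta_k(x)^3\lesssim1,\qquad
  \big\|X_k(x)e^{\gamma|X_k(x)|}\big\|_3\lesssim\eta_k(x)\lesssim1.
\end{equation}
Thus the entire functions $\beta\mapsto\E e^{\beta X_k(x)}$ have uniformly bounded derivatives on $\{|\beta|\le\gamma\}$. At $\beta_0$ they are at least $1$, by Jensen's inequality. Since also $\beta_0/\gamma\in(0,1)$, there is an open disc $D$ centered at $\beta_0$ such that
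\begin{equation}\label{eq:disc}
  \beta/\gamma\in\Lambda_p,\qquad \beta_0/2\le|\beta|\le\gamma,\qquad
  |\E e^{\beta X_k(x)}|\ge\tfrac12
\end{equation}
for all $\beta\in D$, $k\ge1$ and $x\in I$. For $\beta\in D$ and $0\le m\le n$ define
\[
  u_k(x)=\frac\gamma\beta\Big(\frac{e^{\beta X_k(x)}}{\E e^{\beta X_k(x)}}-1\Big),
  \qquad
  \Pi_{m,n}(x)=\prod_{m<k\le n}|1+u_k(x)|.
\]
The fields $u_k$ are independent and centered. They are continuous, because \eqref{eq:exp} makes $\E e^{\beta X_k(x)}$ jointly continuous in $(x,\beta)$, and their $L^p$ norms are bounded. Lemma~\ref{lem:contraction} with $z=\beta/\gamma$ gives
\begin{equation}\label{eq:domination}
  \|\mu_n(f;\beta)\|_p\le\|f\|_\infty\Big\|\int_I\Pi_{0,n}(x)\,dx\Big\|_p .
\end{equation}

The next lemma shows that the positive fields $\Pi_{m,n}$ obey the same moment bounds as normalized Gaussian exponentials with the real parameter $\gamma$.

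\begin{lemma}\label{lem:moments}
For $0\le m\le n$ and $x,y\in I$,
\begin{align}
  \E\Pi_{m,n}(x)&\lesssim1,\label{eq:m1}\\
  \E\Pi_{0,m}(x)^p&\lesssim\exp\big(\tfrac12p(p-1)\gamma^2\,\Gamma_m(x,x)\big),\label{eq:mp}\\
  \E\Pi_{m,n}(x)\Pi_{m,n}(y)&\lesssim\exp\big(\gamma^2(\Gamma_n(x,y)-\Gamma_m(x,y))\big).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Fix $k$. Write $X,u,\eta$ for $X_k(x),u_k(x),\eta_k(x)$, and $X',u',\eta'$ for the same quantities at $y$. Let $G=|X|e^{\gamma|X|}$ and $R=e^{\beta X}-1-\beta X$, so that $|e^{\beta X}-1|\le\gamma G$ and $|R|\le\gamma^2G^2$. Since
\[
  u=\frac{\gamma\,(e^{\beta X}-\E e^{\beta X})}{\beta\,\E e^{\beta X}},\qquad
  u-\gamma X=\frac{\gamma\,\big(R-(1+\beta X)\E R\big)}{\beta\,\E e^{\beta X}},
\]
we obtain from \eqref{eq:eta} and \eqref{eq:disc} that
\begin{equation}\label{eq:u}
  \|u\|_3\lesssim\|G\|_3\lesssim\eta,\qquad
  \|u-\gamma X\|_{3/2}\lesssim\|G\|_3^2\lesssim\eta^2 .
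\end{equation}
The same bounds hold for the primed quantities.

Let $(a,b)$ be one of $(1,0)$, $(p,0)$, $(1,1)$. The function $|1+w|^a|1+w'|^b$ on $\complexes^2=\reals^4$ is smooth near the origin and grows at most quadratically. Therefore, on all of $\complexes^2$,
\[
  |1+w|^a|1+w'|^b=1+a\Re w+b\Re w'+B(w,w')+O(|w|^3+|w'|^3),
\]
where $B$ is a quadratic form on $\reals^4$. For real arguments it is given by
\[
  B(t,t')=\tfrac12a(a-1)t^2+ab\,tt'+\tfrac12b(b-1)t'^2 .
\]
Substitute $(w,w')=(u,u')$ and take expectations. The linear terms vanish. We have $|B(\xi)-B(\zeta)|\lesssim|\xi-\zeta|(|\xi|+|\zeta|)$, so \eqref{eq:u} and H\"older's inequality with exponents $3/2$ and $3$ allow us to replace $B(u,u')$ by $\gamma^2B(X,X')$ at a cost $O((\eta^2+\eta'^2)(\eta+\eta'))$. Using $1+t\le e^t$, we conclude that
\[
  \E|1+u|^a|1+u'|^b\le\exp\big(\gamma^2\,\E B(X,X')+O(\eta^3+\eta'^3)\big).
\]
Multiply these inequalities over $k$, using independence. The errors have a bounded sum by \eqref{eq:eta}, and the three choices of $(a,b)$ give the three claims.
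\end{proof}

It remains to bound the right side of \eqref{eq:domination}.

\begin{proposition}\label{prop:positive}
We have $\big\|\int_I\Pi_{0,n}(x)\,dx\big\|_p\lesssim1$.
\end{proposition}

\begin{proof}
By Minkowski's inequality we may replace $I$ by a subcube $Q$ of diameter at most $\min(\delta,1)$. Let $M=\int_Q\Pi_{0,n}$ and $s=p-1\in(0,1]$. As
\[
  \E M^p=\int_Q\E[\Pi_{0,n}(x)M^s]\,dx,
\]
it is enough to bound the integrand at a fixed $x\in Q$. For $j\ge0$ let
\[
  S_j=\{y\in Q:e^{-j-1}<|x-y|\le e^{-j}\},\qquad M_j=\int_{S_j}\Pi_{0,n}(y)\,dy .
\]
Then $M^s\le\sum_{j\ge0}M_j^s$.

Fix $j$, and let $m$ be the largest index in $\{0,\dots,n\}$ with $v_m\le j$. Either $m=n$, or $v_m=j+O(1)$, since the increments $v_{k}-v_{k-1}\le\eta_k(0)^2$ are bounded. In both cases \eqref{eq:log} gives
\[
  \Gamma_m(y,y)\le j+O(1)\quad(y\in I),\qquad
  \Gamma_n(x,y)-\Gamma_m(x,y)=O(1)\quad(y\in S_j).
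\]
Split $\Pi_{0,n}=HT$ into the independent fields $H=\Pi_{0,m}$ and $T=\Pi_{m,n}$. By Lemma~\ref{lem:moments},
\[
  h:=\sup_{y\in I}\E H(y)^p\lesssim e^{ps\gamma^2j/2},\qquad
  \E T(x)\lesssim1,\qquad \E T(x)T(y)\lesssim1\quad(y\in S_j).
\]
Since $s+1=p$, H\"older's inequality also gives $\E H(x)^sH(y)\le h$. Hence
\begin{align*}
  \E[H(x)^sT(x)M_j]&=\int_{S_j}\E[H(x)^sH(y)]\;\E[T(x)T(y)]\,dy\lesssim e^{-dj}h,\\
  \E[H(x)^pT(x)]&\lesssim h .
\end{align*}
Because $s^2+p(1-s)=1$, we can write
\[
  \Pi_{0,n}(x)M_j^s=\big(H(x)^sT(x)M_j\big)^s\,\big(H(x)^pT(x)\big)^{1-s},
\]
and a last application of H\"older's inequality yields
\[
  \E[\Pi_{0,n}(x)M_j^s]\lesssim(e^{-dj}h)^s\,h^{1-s}\lesssim e^{-sj(d-p\gamma^2/2)} .
\]
By \eqref{eq:gamma} this is summable over $j$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. By \eqref{eq:domination} and Proposition~\ref{prop:positive},
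\[
  \sup_{n\ge1}\sup_{\beta\in D}\|\mu_n(f;\beta)\|_p\lesssim\|f\|_\infty .
\]
A martingale bounded in $L^p$ with $p>1$ converges almost surely and in $L^p$. Taking $\beta=\beta_0$ proves the last sentence of the theorem. Let $U$ be the union of the discs $D$ over all admissible pairs $(\beta_0,p)$; it contains $(0,\sqrt{2d})$. A compact set $K\subset U$ is covered by finitely many of these discs. With the smallest of their exponents $p$, the martingales $\mu_n(f;\beta)$ are bounded in $L^p$ uniformly in $\beta\in K$. This proves (i).

For (ii), note that each $\mu_n(f;\cdot)$ is analytic on $U$, and let $V$ be an open disc whose closure lies in $U$. Doob's inequality and the uniform bound on $K=\partial V$ give
\[
  \E\int_{\partial V}\sup_{n\ge1}|\mu_n(f;\zeta)|\,|d\zeta|<\infty .
\]
By Fubini's theorem, almost surely the functions $\mu_n(f;\cdot)$ converge almost everywhere on $\partial V$ and have an integrable majorant there. Dominated convergence in Cauchy's formula shows that they converge locally uniformly in $V$, so the limit is analytic. Countably many such discs cover $U$, and the proof is complete.\qed

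\section{Examples}

\noindent We check the hypotheses of Theorem~\ref{thm:main} for the two models considered in \cite{junnila}, the second in a more general form.

\subsection{The random Fourier series}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
The bound $|X_k(x)|\le(|A_k|+|B_k|)/\sqrt k$ gives \eqref{eq:third} and \eqref{eq:exp}. We have $\E X_k(x)^2=1/k$, so only \eqref{eq:log} off the diagonal remains. Let $t=|x-y|\in(0,\frac12]$ and $N=\min(n,\lfloor1/t\rfloor)$, and recall that
\[
  \Gamma_n(x,y)=\sum_{k=1}^n\frac{\cos(2\pi kt)}k .
\]
Since $|\cos(2\pi kt)-1|\le2\pi kt$, the first $N$ terms contribute
\[
  \log N+O(1)=\min\big(\log(1/t),v_n\big)+O(1).
\]
The partial sums of $\cos(2\pi kt)$ are $O(1/t)$. Summation by parts therefore bounds the remaining terms, if there are any, by $O(1/(tN))=O(1)$.
\end{proof}

\subsection{Dilations of a stationary field}

Let $Y_1,Y_2,\dots$ be i.i.d.\ centered, continuous, stationary fields on $\reals^d$ such that $\E e^{\lambda Y_1(0)}<\infty$ for every real $\lambda$. Suppose that for some $\kappa>0$ the covariance $\rho(\xi)=\E Y_1(0)Y_1(\xi)$ satisfies
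\[
  \rho(\xi)=1+O(|\xi|^\kappa),\qquad \rho(\xi)=O(|\xi|^{-\kappa}).
\]

\begin{corollary}
Let $a_k,b_k>0$ satisfy
\[
  \sum_{k=1}^\infty a_k^2=\infty,\qquad \sum_{k=1}^\infty a_k^3<\infty,\qquad
  \log b_k=\sum_{i=1}^k a_i^2+O(1).
\]
Then the conclusions of Theorem~\ref{thm:main} hold for $X_k(x)=a_kY_k(b_kx)$.
\end{corollary}

\begin{proof}
Again only \eqref{eq:log} off the diagonal needs an argument. Let $0<|x-y|\le1$ and $L=\log(1/|x-y|)$. Here $v_k=\sum_{i\le k}a_i^2$, and $b_k|x-y|$ is comparable to $e^{v_k-L}$. Hence $\rho(b_k(x-y))$ differs from $\mathbf 1_{\{v_k\le L\}}$ by $O(e^{-\kappa|v_k-L|})$. The weights $a_k^2$ for which $v_k$ lies in a given unit interval have a bounded sum, so
\[
  \Gamma_n(x,y)=\sum_{k\le n,\ v_k\le L}a_k^2+O(1)=\min(L,v_n)+O(1).\qedhere
\]
\end{proof}

For instance, $Y_1$ may be an Ornstein--Uhlenbeck process on $\reals$. Its increments over a distance $t$ have size $\sqrt t$, so \eqref{eq:regularity} fails already for $n=1$.

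\subsection{Open questions}

As in \cite{junnila}, the theorem provides some neighbourhood $U$ of the subcritical interval and says nothing about the largest one. Under suitable smoothness of the covariance, Gaussian chaos converges in the interior of the convex hull of $(-\sqrt{2d},\sqrt{2d})$ and the disc $\{|\beta|<\sqrt d\}$; see \cite{lacoin}. Our argument does not show that the same holds here, away from the zeros of the denominators in \eqref{eq:mu}. It would also be interesting to have an equally direct treatment of the moments of order $2<p<2d/\beta^2$ for real $\beta$.

\end{document}
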